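\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{The question}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\W}{\mathcal{W}}

\title{Euler relative equilibria of $n$ bodies on $\mathbb{S}^2$:\\
finiteness, uniqueness and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the collinear, or Euler, relative equilibria of $n\ge3$ bodies on $\mathbb{S}^2$ under the cotangent potential. We prove that their number is finite for all positive masses and every angular velocity. On the equator we obtain a counterpart of Moulton's theorem. There is none if $n$ is even. If $n$ is odd there is at most one for each cyclic order, and we give a necessary and sufficient condition on the masses for it to exist. Each one is orbitally Lyapunov stable above an explicit angular velocity, and unstable below it. The main tool is a signature theorem, proved by realizing the mutual interactions as a planar resistor network.
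\end{abstract}

{\bf Math. Subject Class 2020:} 70F10, 70F15, 70H14

\section{Introduction}
Let $n\ge 3$ bodies with masses $m_i>0$ occupy points $q_i$ of the unit sphere $\mathbb{S}^2\subset\mathbb{R}^3$. We write $z_i=q_i\cdot e_z$ and $\cos\sigma_{ij}=q_i\cdot q_j$. Collisions and antipodal pairs are excluded, so $0<\sigma_{ij}<\pi$. The motion is governed by the Lagrangian \cite{DPS}
\begin{equation}\label{lagr}
L=\frac12\sum_i m_i|\dot q_i|^2+V,\qquad
V=\sum_{i<j}m_im_j\cot\sigma_{ij}.
\end{equation}

\begin{definition}[Relative equilibrium]
A solution is a relative equilibrium ($RE$) with angular velocity $\omega$ if, for a suitable choice of the $z$-axis, $\dot q_i=\omega e_z\times q_i$ for all $i$. For $\omega=0$ it is a fixed point. Two $RE$ with the same $\omega$ are identified if their labelled configurations differ by an orthogonal map, which must preserve the $z$-axis when $\omega\neq0$.
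\end{definition}

\begin{definition}[Euler and Lagrange]
An $RE$ is of Euler type ($ERE$) if all the bodies lie on one great circle, and of Lagrange type ($LRE$) otherwise.
\end{definition}

In the Euclidean plane, the finiteness of the number of $RE$ is Smale's sixth problem \cite{Smale, AK}. Its collinear case was settled by Moulton \cite{Moulton}: there is exactly one $RE$ for each ordering of the masses. Diacu, Stoica and Zhu \cite{DSZ} raised the finiteness problem in curved spaces. They extended Moulton's theorem to hyperbolic space, and observed that it has no direct extension to the sphere.

On the sphere the known results concern mostly three bodies or symmetric configurations. Fujiwara and P\'erez-Chavela \cite{FP} gave necessary and sufficient conditions for a triangle to be an $RE$. They found that even three equal masses have scalene $ERE$ on a rotating meridian. On the equator, three bodies were treated in \cite{Zhu, DScZ} and regular polygons in \cite{YZ}, including their stability. Collinear motions in curved spaces are also studied in \cite{BBJP}. To our knowledge, the following has been open for general $n$ and general masses.

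\begin{question}
Given $n$ positive masses and an angular velocity, is the number of $ERE$ on $\mathbb{S}^2$ finite? What replaces Moulton's theorem, and are the resulting motions stable?
\end{question}

Every $ERE$ lies on the equator or on a rotating meridian. For all $n\ge3$ and all positive masses we prove:
\begin{itemize}
\item For each $\omega$ the number of $ERE$ is finite, with a bound that depends only on $n$ (Theorem \ref{finite}).
\item On the equator, $n$ must be odd and the bodies must alternate with their antipodes (Theorem \ref{shapes}). Each cyclic order carries at most one $ERE$, and we characterize the masses for which it carries one (Theorem \ref{moulton}).
\item Every $ERE$ on the equator is stable for $|\omega|>\omega_*$ and unstable for $|\omega|<\omega_*$, where $\omega_*^2$ is the largest eigenvalue of an explicit matrix (Theorem \ref{stability}).
\end{itemize}

Moulton's theorem can be proved by convexity. This fails on the equator, because acute and obtuse pairs contribute to the Hessian of $V$ with opposite signs. We show that the Hessian is nevertheless definite at every critical point.

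For this we use the characterization of planar resistor networks by Colin de Verdi\`ere \cite{CdV} and by Curtis, Ingerman and Morrow \cite{CIM}. The passage from a two-dimensional null space to a circulation appears in Lov\'asz and Schrijver \cite{LS}. Our weights on faces are in the spirit of the Maxwell--Cremona correspondence, and our count of triangles resembles the one in \cite{GGT}. On the meridian we look for complex solutions escaping to infinity, as in \cite{AK}.

The opposite problem, to find the masses from the shape, leads to Pfaffians whose positivity was conjectured by Albouy and Moeckel \cite{AM}. That conjecture is the subject of the work of Ferrario \cite{Fe1, Fe2} and of Johnson \cite{Jo}. We claim no priority for this positivity, from which Theorem \ref{shapes} follows at once. We derive it in a few lines (Corollary \ref{pfaff}) to keep the paper self-contained. Our main contributions are Theorems \ref{signature}, \ref{moulton}, \ref{stability} and \ref{finite}.

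Section \ref{networks} contains the signature theorem, and Section \ref{motion} the equations of motion. Sections \ref{equator} and \ref{meridian} treat the equator and the meridian. In Section \ref{examples} we specialize to three bodies and to equal masses, and Section \ref{conclusions} lists what remains open.

\section{Resistor networks, and a signature theorem}\label{networks}
In this section $B$ denotes a real symmetric $n\times n$ matrix with zero diagonal, whose indices are read modulo $n$. We fix angles
\begin{equation}\label{angles}
\theta_1<\theta_2<\dots<\theta_n<\theta_1+\pi,
\end{equation}
and extend them by $\theta_{j+n}=\theta_j+\pi$.

\subsection{Circular minors}
\begin{definition}
A circular minor of $B$ is a determinant $\det(B_{a_rb_s})_{r,s=1}^k$, where $a_1,\dots,a_k,b_k,\dots,b_1$ are distinct and in cyclic order. We denote by $\W_n$ the set of those $B$ whose circular minors are all positive.
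\end{definition}

The set $\W_n$ is open, and the property passes to principal submatrices. Moreover, \emph{increasing an entry $B_{j,j+1}=B_{j+1,j}$ keeps $B$ in $\W_n$}. Indeed, this entry can occur in a circular minor only in the first or the last diagonal position. There its cofactor is a circular minor, or $1$.

\begin{lemma}\label{kernel}
The matrix $B_{ij}=|\sin(\theta_j-\theta_i)|^{-3}$, $i\neq j$, belongs to $\W_n$.
\end{lemma}
\begin{proof}
After a rotation, we may assume that the angles of $a_1,\dots,a_k,b_k,\dots,b_1$ increase and lie in $(-\pi/2,\pi/2)$. Then
\[
\sin(\theta_{b_s}-\theta_{a_r})=\cos\theta_{a_r}\cos\theta_{b_s}\,(x_r+y_s),
\]
where $x_r=c-\tan\theta_{a_r}$ and $y_s=\tan\theta_{b_s}-c$. For a suitable $c$ both sequences are positive and strictly decreasing. Since $(x+y)^{-3}=\frac12\int_0^\infty t^2e^{-tx}e^{-ty}dt$, Andr\'eief's identity gives
\[
\det\big((x_r+y_s)^{-3}\big)=\int_{0<t_1<\dots<t_k}
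\det(e^{-t_lx_r})\det(e^{-t_ly_s})\prod_l\frac{t_l^2}{2}\,dt_l .
\]
Both determinants in the integrand are positive generalized Vandermonde determinants.
\end{proof}

A \emph{network} is a finite graph with conductances $c_{uv}>0$ on its edges, and with $n$ boundary vertices $1,\dots,n$. Its energy is $D(f)=\sum c_{uv}(f_u-f_v)^2$, summed over the edges. Its \emph{response} is the matrix $B$ such that, for given boundary values,
\[
\min D(f)=\sum_{i<j}B_{ij}(f_i-f_j)^2 .
\]
A minimizer is harmonic, that is, $\sum_vc_{uv}(f_v-f_u)=0$ at every interior vertex $u$. At a boundary vertex it satisfies
\begin{equation}\label{current}
\sum_vc_{iv}(f_v-f_i)=\sum_jB_{ij}(f_j-f_i).
\end{equation}

We use the following theorem of \cite{CdV, CIM}; see also \cite[Section 1]{KW}.
\begin{quote}
\emph{Every $B\in\W_n$ is the response of a network drawn without crossings in a disc, with the vertices $1,\dots,n$ on the boundary circle in this order.}
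\end{quote}

Call a network \emph{triangulated} if its graph is that of a simplicial triangulation of the disc with boundary cycle $1,\dots,n$. Every $B\in\W_n$ is a limit of responses of triangulated networks. To see this, delete the loops and subdivide edges by the series law, so that the network can be drawn with straight edges inside a convex $n$-gon. Complete the drawing to a triangulation, and give the new edges a conductance that tends to zero.

\subsection{The signature theorem}
Consider plane vectors
\begin{equation}\label{P}
P_j=e_j(\cos\theta_j,\sin\theta_j),\qquad e_j\in\mathbb{R}\setminus\{0\},\quad j=1,\dots,n,
\end{equation}
with $P_{n+1}=P_1$, and write $[ij]=\det(P_i,P_j)$. We say that $B$ \emph{balances} $P$ if
\begin{equation}\label{balance}
\sum_jB_{ij}[ij]=0\qquad\text{for every } i .
\end{equation}
In that case $\sum_jB_{ij}P_j=d_iP_i$ for unique numbers $d_i$, and we define
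\begin{equation}\label{Q}
Q_B(f)=\sum_id_if_i^2-2\sum_{i<j}B_{ij}f_if_j .
\end{equation}

Call $f$ \emph{linear} if $f_j=\ell(P_j)$ for a linear form $\ell$. Linear vectors lie in the kernel of $Q_B$. We shall often use a converse remark: if the kernel of a quadratic form contains the linear vectors, then each diagonal entry is determined by the other entries of its row, because $P_i\ne0$.

\begin{lemma}\label{generic}
Suppose that $B$ is the response of a triangulated network and balances $P$. Extend $P$ harmonically to the interior vertices, and suppose that $[uv]\neq0$ on every edge. Then $[j,j+1]<0$ for all $j$, and $Q_B\le0$.
\end{lemma}

\begin{proof}
Let $k$ be the number of interior vertices. By Euler's formula there are $2k+n-2$ triangles and $3k+n-3$ interior edges. Orient the triangles coherently with the boundary edges $j\to j+1$. For $T=(u,v,w)$ put
\[
\Pi_T=[uv][vw][wu],\qquad L_T(f)=[vw]f_u+[wu]f_v+[uv]f_w .
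\]
The form $L_T$ vanishes on linear vectors, by the linear relation among three vectors of the plane.

\smallskip\noindent\emph{Step 1: exactly $k$ triangles have $\Pi_T>0$.}
Let $\alpha_{uv}\in(0,\pi)$ be the angle of the counterclockwise turn that takes the line $\mathbb{R}P_u$ to the line $\mathbb{R}P_v$. Then $\alpha_{uv}+\alpha_{vu}=\pi$. By \eqref{angles}, the angles of the boundary edges add up to $\pi$.

The three angles of a triangle add up to $\pi$ or to $2\pi$. Changing the sign of a vector does not change $\Pi_T$. Hence $\Pi_T$ has the sign of $-\sin(\alpha_{uv}+\alpha_{vw})$, which is positive exactly when the sum is $2\pi$. If $t$ triangles have this property, adding all the angles gives
\[
(2k+n-2+t)\pi=(3k+n-3)\pi+\pi .
\]
So $t=k$.

\smallskip\noindent\emph{Step 2: a sum of squares.}
The antisymmetric flow $c_{uv}[uv]$ has zero divergence. At interior vertices this follows from harmonicity, and at boundary vertices from \eqref{current} and \eqref{balance}. The graph is planar, so there are numbers $S_T$ on the faces, with $S=0$ on the exterior face, such that
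\begin{equation}\label{stream}
c_{uv}[uv]=S_{T'}-S_T .
\end{equation}
Here $T$ is the triangle containing the oriented edge $u\to v$, and $T'$ is the face on its other side. Define
\[
\widehat Q(f)=\sum_T\frac{S_T}{\Pi_T}L_T(f)^2 .
\]
Its entry on an edge $uv$ is $S_T/[uv]+S_{T'}/[vu]=-c_{uv}$, and its other off-diagonal entries are zero. Its kernel contains the linear vectors. Since $P$ is harmonic, its diagonal entry at an interior vertex $u$ must be $\sum_vc_{uv}$. Therefore
\[
\widehat Q(f)=D(f)-\sum_{i=1}^n\delta_if_i^2
\]
for some numbers $\delta_i$.

Let $\mathcal E$ be the $k$-dimensional space of functions that vanish on the boundary. Then $\widehat Q$ is positive definite on $\mathcal E$, and the harmonic functions are $\widehat Q$-orthogonal to $\mathcal E$. On harmonic functions, $\widehat Q$ is a form in the boundary values with off-diagonal entries $-B_{ij}$ and with the linear vectors in its kernel. Hence it equals $Q_B$ there.

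\smallskip\noindent\emph{Step 3: $S_T>0$ for every triangle.}
Suppose that the minimum $s$ of $S_T$ over the triangles, attained at $T_0$, satisfies $s\le0$. By \eqref{stream}, $[uv]\ge0$ on the three oriented edges of $T_0$. These numbers are not zero, so $\Pi_{T_0}>0$.

The form $\sum_TL_T^2/\Pi_T$ has off-diagonal entries only on boundary edges. By the remark before the lemma, its rows at the interior vertices vanish. So it is zero on $\mathcal E$, and
\[
\widehat Q=\sum_T\frac{S_T-s}{\Pi_T}L_T^2\qquad\text{on }\mathcal E .
\]
By Step 1, at most $k-1$ of these coefficients are positive, because that of $T_0$ is zero. Such a form cannot be positive definite in dimension $k$, a contradiction.

\smallskip\noindent\emph{Step 4: conclusion.}
On a boundary edge, \eqref{stream} gives $c_{j,j+1}[j,j+1]=-S_T<0$. By Steps 1 and 3, exactly $k$ coefficients $S_T/\Pi_T$ are positive. If a harmonic $f$ had $\widehat Q(f)>0$, then $\widehat Q$ would be positive definite on $\mathcal E\oplus\mathbb{R}f$, which has dimension $k+1$. This is impossible, so $Q_B\le0$.
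\end{proof}

\begin{theorem}[Signature theorem]\label{signature}
Let $n\ge3$, and let $B\in\W_n$ balance the vectors \eqref{P}. Then $n$ is odd, the signs of $e_1,\dots,e_n$ alternate, and $Q_B\le 0$. Moreover, $Q_B(f)=0$ only if $f$ is linear.
\end{theorem}

\begin{proof}
Let $C$ be the adjacency matrix of the cycle $1,\dots,n$, and take $\delta>0$ with $B-\delta C\in\W_n$. Choose triangulated networks whose responses tend to $B-\delta C$.

We may assume that $[uv]\ne0$ on all their edges. Indeed, $[uv]$ is a rational function of the conductances, and it suffices to see that it is not identically zero. A triangulated disc is $2$-connected. By Menger's theorem, there are disjoint paths from $u$ and $v$ to distinct boundary vertices $i$ and $j$, each meeting the boundary only at its end. Let the conductances on these paths tend to infinity. The minimal energy stays bounded, so $P_u\to P_i$, $P_v\to P_j$, and $[uv]\to[ij]\neq0$.

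Now add $\delta$ to the conductance of each boundary edge. The responses then tend to $B$, so the left-hand sides $\varepsilon_i$ of \eqref{balance} tend to zero. Also $\sum_i\varepsilon_i=0$, by antisymmetry. Hence the equations
\[
\eta_i[i,i+1]-\eta_{i-1}[i-1,i]=-\varepsilon_i
\]
have a solution $\eta$ that tends to zero. Add $\eta_i$ to the conductance of the edge $(i,i+1)$, which remains positive when $|\eta_i|<\delta$. None of these changes affects the harmonic extension of $P$, and the new responses balance $P$.

Lemma \ref{generic} gives $[j,j+1]<0$ for all $j$ and, in the limit, $Q_B\le0$. The inequalities say that $e_je_{j+1}<0$ for $j<n$ and that $e_ne_1>0$. So the signs alternate and $n$ is odd.

For the last assertion, let $C'$ have the entries $-1/[j,j+1]$ on the edges of the cycle and zero elsewhere. It balances $P$. Comparing off-diagonal entries, we get
\[
Q_{C'}=\sum_T L_T^2/\Pi_T ,
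\]
where $T$ runs over the triangles $(1,j,j+1)$, $2\le j\le n-1$. All these $\Pi_T$ are negative, by Step 1 with $k=0$. If all $L_T(f)$ vanish, then $f$ is linear on each triangle. Consecutive triangles share two independent vectors, so $f$ is linear.

For small $\delta'>0$ the matrix $B-\delta' C'$ lies in $\W_n$ and balances $P$. By what we have already proved,
$Q_B=Q_{B-\delta' C'}+\delta' Q_{C'}\le\delta' Q_{C'}$,
and the assertion follows.
\end{proof}

\begin{cor}\label{pfaff}
Let $B\in\W_n$ and $A_{ij}=B_{ij}\sin(\theta_j-\theta_i)$ for $1\le i,j\le n$. If $n$ is even, then $\Pf A>0$. If $n$ is odd, then $\ker A$ is spanned by the vector $\big((-1)^jZ_j\big)_j$, where $Z_j>0$ is the Pfaffian of $A$ without its $j$-th row and column.
\end{cor}
\begin{proof}
The statement for odd $n$ follows from the one for $n-1$, by the expansion of a Pfaffian along a row. The case $n=2$ is clear. Let $n\ge4$ be even, and assume the result for smaller sizes.

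If $\Pf A=0$, then $\dim\ker A\ge2$. So for each $j$ there is a nonzero $e\in\ker A$ with $e_j=0$. By the case $n-1$, its other entries are nonzero. Thus no coordinate vanishes identically on $\ker A$, and some $e\in\ker A$ has no zero entry. Then $B$ balances \eqref{P}, which contradicts Theorem \ref{signature}.

So $\Pf A$ does not vanish on $\W_n$. It is an affine function of $B_{12}$, with positive slope by induction, and $B_{12}$ may be increased at will. Hence $\Pf A>0$.
\end{proof}

\section{Equations of motion}\label{motion}
In the frame that rotates with angular velocity $\omega$, the $RE$ are the critical points of
\[
V_\omega=V+\frac{\omega^2}{2}\sum_im_i(1-z_i^2).
\]
Explicitly,
\begin{equation}\label{RE}
\sum_{j\ne i}m_j\frac{q_j-\cos\sigma_{ij}\,q_i}{\sin^3\sigma_{ij}}=\omega^2z_i(e_z-z_iq_i),
\qquad i=1,\dots,n .
\end{equation}
The next fact is known \cite{Zhu, FP}.

\begin{proposition}\label{dichotomy}
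An $ERE$ with $\omega\ne0$ lies on the equator or on a great circle through the poles.
\end{proposition}
\begin{proof}
Let $\nu$ be normal to the plane of the bodies. The scalar product of \eqref{RE} with $\nu$ gives $z_i(e_z\cdot\nu)=0$ for all $i$. So either the plane contains $e_z$, or all $z_i$ vanish.
\end{proof}

For a collinear fixed point we choose the axis so that the bodies lie on the equator.

\section{Euler relative equilibria on the equator}\label{equator}

\subsection{Geometry of the configurations}
Identify the equatorial plane with $\mathbb{R}^2$. The diameters through the bodies are distinct. We label the bodies so that
$q_j=\pm(\cos\theta_j,\sin\theta_j)$ with \eqref{angles}. Throughout this section,
\begin{equation}\label{BP}
B_{ij}=\sin^{-3}\sigma_{ij},\qquad P_j=m_jq_j .
\end{equation}
By Lemma \ref{kernel}, $B\in\W_n$. The right-hand side of \eqref{RE} vanishes on the equator. So, for every $\omega$, \emph{the configuration is an $RE$ if and only if $B$ balances $P$}.

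\begin{theorem}[Condition for a shape]\label{shapes}
A configuration on the equator is an $RE$ if and only if
\begin{itemize}
\item[i)] $n$ is odd;
\item[ii)] $q_j=(-1)^j(\cos\theta_j,\sin\theta_j)$ for all $j$, up to a common sign;
\item[iii)] $(m_1,\dots,m_n)$ is proportional to $(Z_1,\dots,Z_n)$, the Pfaffians of Corollary \ref{pfaff} for the matrix with entries $A_{ij}=\sin^{-2}\sigma_{ij}$, $i<j$.
\end{itemize}
\end{theorem}
\begin{proof}
In the notation \eqref{P} we have $e_j=\pm m_j$, and \eqref{balance} reads $Ae=0$. Apply Corollary \ref{pfaff}.
\end{proof}

Condition ii) says that the bodies and their antipodes alternate along the equator. The bodies are then met in the order $1,3,\dots,n,2,4,\dots,n-1$. Hence the cyclic order of the bodies and that of their diameters determine each other.

\subsection{Uniqueness and existence}
Let $n$ be odd, and fix the masses and the cyclic order. Up to rotation, the configurations satisfying ii) form the open simplex
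\[
\Sigma=\Big\{g_j=\theta_{j+1}-\theta_j>0,\ \ \sum_{j=1}^ng_j=\pi\Big\}.
\]
On it we have
\begin{equation}\label{cot}
\cot\sigma_{ij}=(-1)^{j-i}\cot(\theta_j-\theta_i)\qquad\text{for }0<j-i<n .
\end{equation}
The $RE$ are the critical points of $V$ on $\Sigma$.

The function $V$ need not be bounded above, so we introduce a barrier. For $\varepsilon\ge0$ let
\[
V^\varepsilon=V-\varepsilon\sum_{j=1}^n\beta(g_j),\qquad
\beta(g)=\int_g^\pi\frac{(\pi-s)^2}{s\sin^2s}\,ds .
\]
The function $\beta$ is positive and decreasing, $\beta(g)\sim\pi^2/(2g^2)$ as $g\to0$, and $\beta'(g)\sin^2g=-(\pi-g)^2/g$ is increasing.

\begin{proposition}\label{hessian}
For every $\varepsilon\ge0$, each critical point of $V^\varepsilon$ on $\Sigma$ is a nondegenerate local maximum.
\end{proposition}
\begin{proof}
Write $w_i$ for a variation of $\theta_i$. Differentiation gives
\[
\frac{\partial V}{\partial\theta_i}=\sum_jB_{ij}[ij],\qquad
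d^2V(w)=2\sum_{i<j}B_{ij}(P_i\cdot P_j)(w_i-w_j)^2 .
\]
On $\Sigma$ we have $[j,j+1]=-m_jm_{j+1}\sin g_j$ and $P_j\cdot P_{j+1}=-m_jm_{j+1}\cos g_j$.

At a critical point of $V^\varepsilon$, form $\widetilde B$ by adding
\[
b_j=\frac{-\varepsilon\beta'(g_j)}{m_jm_{j+1}\sin g_j}\ge0
\]
to $B_{j,j+1}$, for each $j$. Then $\widetilde B\in\W_n$. Since $b_j[j,j+1]=\varepsilon\beta'(g_j)$, the equations $\partial V^\varepsilon/\partial\theta_i=0$ say that $\widetilde B$ balances $P$. Furthermore,
\begin{align*}
d^2V^\varepsilon(w)={}&2\sum_{i<j}\widetilde B_{ij}(P_i\cdot P_j)(w_i-w_j)^2\\
&-\varepsilon\sum_j\big(\beta''(g_j)+2\beta'(g_j)\cot g_j\big)(w_{j+1}-w_j)^2 .
\end{align*}
We have $\beta''+2\beta'\cot g=(\beta'\sin^2g)'/\sin^2g>0$, so the second line is nonpositive.

For a linear vector $a$, the relation $d_ia_i=\sum_j\widetilde B_{ij}a_j$ gives
\[
Q_{\widetilde B}(a_1w_1,\dots,a_nw_n)=\sum_{i<j}\widetilde B_{ij}a_ia_j(w_i-w_j)^2 .
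\]
Apply this to the two coordinates of $P_j=(X_j,Y_j)$. By Theorem \ref{signature},
\[
d^2V^\varepsilon(w)\le2Q_{\widetilde B}\big((X_jw_j)_j\big)+2Q_{\widetilde B}\big((Y_jw_j)_j\big)\le0 .
\]
If $d^2V^\varepsilon(w)=0$, both arguments are linear vectors. Then there is a $2\times2$ matrix $N$ with $NP_j=w_jP_j$ for all $j$. It has at least three distinct invariant lines, so it is scalar. Thus $w$ is constant, which is a rotation and represents the zero tangent vector of $\Sigma$.
\end{proof}

\begin{theorem}[Moulton's theorem on the equator]\label{moulton}
Let $n$ be odd. For given masses and a given cyclic order there is at most one $RE$ on the equator, and it is the absolute maximum of $V$ on $\Sigma$. It exists if and only if
\begin{equation}\label{blocks}
E_{ab}(x)=\sum_{a\le i<j\le b}\frac{(-1)^{j-i}m_im_j}{x_j-x_i}<0
\end{equation}
for all integers $a<b<a+n$ and all real numbers $x_a<\dots<x_b$. Here the masses are numbered modulo $n$, in the cyclic order of their diameters.
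\end{theorem}

\begin{proof}
\emph{Uniqueness.} Let $\delta=\min_jg_j$. By \eqref{cot}, $|V|\le\mathrm{const}/\delta$. So for $\varepsilon>0$ the function $V^\varepsilon$ tends to $-\infty$ at the boundary of $\Sigma$.

By Proposition \ref{hessian}, every ascending gradient line of $V^\varepsilon$ converges to a nondegenerate local maximum. The basins of these maxima are open and disjoint, and they cover the connected set $\Sigma$. Hence $V^\varepsilon$ has exactly one critical point $g^\varepsilon$, its absolute maximum.

A critical point $g$ of $V$ is nondegenerate. By the implicit function theorem it continues to a critical point of $V^\varepsilon$ for small $\varepsilon>0$. Therefore $g=\lim_{\varepsilon\to0}g^\varepsilon$, which proves uniqueness. Letting $\varepsilon\to0$ in $V^\varepsilon(h)\le V^\varepsilon(g^\varepsilon)$ gives $V(h)\le V(g)$ for all $h\in\Sigma$.

\emph{Necessity of \eqref{blocks}.} Suppose that the $RE$ exists. By nondegeneracy it also exists for all nearby masses. So $V$ is bounded above on $\Sigma$ for each of these mass vectors.

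Put $\theta_j=tx_j$ for $a\le j\le b$, keep the other diameters fixed, and let $t\to0^+$. By \eqref{cot}, $tV\to E_{ab}(x)$. Hence $E_{ab}(x)\le0$ for all nearby masses. As a polynomial in the masses, $E_{ab}(x)$ is nonconstant and affine in each variable. It is therefore harmonic and has no local maximum, so it is strictly negative at the given masses.

\emph{Sufficiency.} Take any sequence in $\Sigma$ with $\delta\to0$. Pass to a subsequence along which each $g_j/\delta$ has a limit in $[1,\infty]$. At least one limit is infinite, and at least one equals $1$.

The gaps with infinite limit cut the cycle of diameters into blocks, and at least one block contains two or more bodies. Pairs from different blocks contribute $o(1/\delta)$ to $V$. So $\delta V$ tends to a nonempty sum of terms $E_{ab}(x)$, which is negative by \eqref{blocks}. Thus $V\to-\infty$ at the boundary of $\Sigma$, and $V$ attains its maximum.
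\end{proof}

\begin{cor}\label{count}
The number of $RE$ on the equator is zero for even $n$, and at most $(n-1)!/2$ for odd $n$.
\end{cor}
\begin{proof}
There are $(n-1)!$ cyclic orders, and a reflection reverses the order.
\end{proof}

\subsection{Stability}
Fix an $RE$ on the equator. Let $M=\operatorname{diag}(m_1,\dots,m_n)$, and define the symmetric matrix $K$ by
\[
K_{ij}=\frac{m_im_j}{\sin^3\sigma_{ij}}\quad(i\ne j),\qquad
K_{ii}=-\sum_{j\ne i}\frac{m_im_j\cos\sigma_{ij}}{\sin^3\sigma_{ij}} .
\]
For the data \eqref{BP} we have $m_id_i=\sum_jB_{ij}m_j\cos\sigma_{ij}$. Hence
\[
z^TKz=-Q_B(m_1z_1,\dots,m_nz_n).
\]
By Theorem \ref{signature}, $M^{-1}K$ has a double eigenvalue $0$ and $n-2$ positive eigenvalues
\[
0<\omega_1^2\le\dots\le\omega_{n-2}^2=:\omega_*^2 .
\]

Rotating the initial condition of the $RE$ about the $z$-axis gives a circle in phase space. We call the $RE$ \emph{stable} if this circle is Lyapunov stable under all perturbations of the positions and velocities on $\mathbb{S}^2$.

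\begin{theorem}\label{stability}
For every $RE$ on the equator the following hold.
\begin{itemize}
\item[i)] If $|\omega|>\omega_*$, it is stable.
\item[ii)] If $|\omega|<\omega_*$, its linearization has a positive real eigenvalue, and it is unstable. In particular, every collinear fixed point is unstable.
\item[iii)] At each $\omega^2=\omega_k^2$, Lagrange $RE$ bifurcate from it. There is no bifurcation of $RE$ at any other $\omega\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
In the rotating frame, use as coordinates the displacements $w_i$ in longitude and the heights $z_i$. Since $d\cot\sigma/d\cos\sigma=\sin^{-3}\sigma$, the quadratic part of $V_\omega$ is
\begin{equation}\label{quad}
\tfrac12d^2V(w)+\tfrac12z^T(K-\omega^2M)z .
\end{equation}
There are no mixed terms, by the symmetry $z\to-z$. By Proposition \ref{hessian}, $d^2V$ is negative definite modulo the rotation.

i) If $|\omega|>\omega_*$, then \eqref{quad} is negative definite modulo the rotation. The Jacobi integral
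\[
\tfrac12\sum_im_i|\dot q_i-\omega e_z\times q_i|^2-V_\omega
\]
is constant on our compact circle and strictly larger at all other nearby points. Dirichlet's argument gives stability.

ii) The Coriolis term of the Lagrangian is $\omega\sum_im_i(1-z_i^2)\dot w_i$. It is a total derivative plus a cubic term. So the linearized equations split, and the part for the heights is
\[
M\ddot z=(K-\omega^2M)z .
\]
This has the eigenvalue $(\omega_*^2-\omega^2)^{1/2}>0$. The part for $w$ has only purely imaginary or zero eigenvalues. By the unstable manifold theorem, some solution that does not stay on the equator tends to the equilibrium as $t\to-\infty$. Hence the circle is unstable.

iii) Remove the rotation by fixing $w_1=0$. By \eqref{quad}, the critical point of $V_\omega$ is nondegenerate unless $\omega^2\in\{0,\omega_1^2,\dots,\omega_{n-2}^2\}$. This excludes other bifurcations.

The Morse index changes when $\omega^2$ crosses $\omega_k^2$. For a smooth family of functions, such a change forces other critical points to accumulate on the given one as the parameter tends to the crossing value \cite[Chapter 8]{MW}. These critical points are not on the equator, by Theorem \ref{moulton}. They are not on a meridian either, being close to our configuration. By Proposition \ref{dichotomy} they are $LRE$.
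\end{proof}

\section{Euler relative equilibria on a rotating meridian}\label{meridian}
Let $\omega\ne0$ and $q_j=(\sin\psi_j,0,\cos\psi_j)$, with $\psi_j\in\mathbb{R}/2\pi\mathbb{Z}$. As in \cite{FP}, the equations \eqref{RE} become
\begin{equation}\label{mer}
\sum_{k\ne j}\frac{m_k\,\epsilon_{jk}}{\sin^2(\psi_j-\psi_k)}=\frac{\omega^2}{2}\sin2\psi_j,
\qquad \epsilon_{jk}=\operatorname{sign}\sin(\psi_j-\psi_k).
\end{equation}
In the variables $u_j=e^{2\mathrm{i}\psi_j}$ they read
\begin{equation}\label{complex}
\sum_{k\ne j}m_k\epsilon_{jk}\frac{u_ju_k}{(u_j-u_k)^2}
=\frac{\mathrm{i}\,\omega^2}{16}\Big(u_j-\frac1{u_j}\Big),\qquad j=1,\dots,n .
\end{equation}

\begin{lemma}\label{bounded}
Fix positive masses, $\omega\ne0$, and signs $\epsilon_{jk}=-\epsilon_{kj}$. Then \eqref{complex} has at most $(2n)^n$ solutions with distinct nonzero $u_j\in\mathbb{C}$.
\end{lemma}
\begin{proof}
We first show that the solutions form a bounded set. If not, after relabelling there is a sequence of solutions with $|u_1|=\max_j|u_j|\to\infty$, along which each $u_j/u_1$ has a limit $\rho_j$. Let $I=\{j:\rho_j=1\}$.

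Multiply the $j$-th equation by $m_j$, and add over $j\in I$. On the left, the terms with $k\in I$ cancel in pairs. For $k\notin I$, the fraction $u_ju_k/(u_j-u_k)^2$ tends to $\rho_k/(1-\rho_k)^2$. So the left-hand side is bounded. The right-hand side is asymptotic to
$\frac{\mathrm{i}\omega^2}{16}u_1\sum_{j\in I}m_j$,
which is unbounded because the masses are positive. This is a contradiction.

The set of solutions is constructible. By Chevalley's theorem, its projection on each coordinate is a finite or a cofinite subset of $\mathbb{C}$. These projections are bounded, so the set is finite.

Finally, multiply the $j$-th equation by $u_j\prod_{k\ne j}(u_j-u_k)^2$. The solutions become isolated zeros of $n$ polynomials of degree $2n$, and B\'ezout's theorem gives the bound.
\end{proof}

\begin{theorem}[Finiteness]\label{finite}
For every $n\ge3$, all positive masses and every $\omega\in\mathbb{R}$, the number of $ERE$ on $\mathbb{S}^2$ with angular velocity $\omega$ is finite. It is at most
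\[
\frac{(n-1)!}{2}+2^{n-1}(n-1)!\,(2n)^n .
\]
\end{theorem}
\begin{proof}
Corollary \ref{count} bounds the $ERE$ on the equator, which include the collinear fixed points. By Proposition \ref{dichotomy}, the others solve \eqref{mer} with $\omega\neq0$.

The signs $\epsilon_{jk}$ are determined by the cyclic order of the $2n$ points $\pm q_j$ on the meridian. There are $2^{n-1}(n-1)!$ such orders, and Lemma \ref{bounded} applies to each. A solution $u$ determines every $q_j$ up to sign. The signs $\epsilon_{1j}$ then determine the configuration up to the map $q\mapsto-q$, which preserves the axis.
\end{proof}

\begin{remark}
We count at fixed $\omega$, whereas \cite{DSZ} fixes the moment of inertia $\sum_im_i(1-z_i^2)$. With the latter convention finiteness already fails for two equal masses $m$. Indeed, $\psi_2=\psi_1-\pi/2$ solves \eqref{mer} whenever $\omega^2\sin2\psi_1=2m$, and the moment of inertia is always $m$.
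\end{remark}

\section{Three bodies, and equal masses}\label{examples}

\subsection{Three bodies}
For $n=3$, Theorem \ref{shapes} gives the acute triangles inscribed in the equator, with $m_k$ proportional to $\sin^{-2}\sigma_{ij}$ for $\{i,j,k\}=\{1,2,3\}$. Since
\[
\min_{s,t>0}\,(s+t)\Big(\frac{m_im_j}{s}+\frac{m_jm_k}{t}\Big)
=\big(\sqrt{m_im_j}+\sqrt{m_jm_k}\big)^2,
\]
condition \eqref{blocks} says that the numbers $m_k^{-1/2}$ satisfy the strict triangle inequalities. The matrix $K$ has rank one, so
\[
\omega_*^2=\operatorname{tr}(M^{-1}K)=-\sum_{i<j}(m_i+m_j)\frac{\cos\sigma_{ij}}{\sin^3\sigma_{ij}} .
\]
This is the case studied in \cite{Zhu, DScZ}. Bifurcations of three-body $RE$ are studied in \cite{FP2}.

\subsection{Equal masses}
\begin{cor}
For an odd number of equal masses, the regular polygon is the only $RE$ on the equator, up to relabelling. For all masses sufficiently close to equal there are exactly $(n-1)!/2$ $RE$ on the equator. So Corollary \ref{count} is sharp.
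\end{cor}
\begin{proof}
The regular polygon is an $RE$ by symmetry. It is unique in its cyclic order by Theorem \ref{moulton}, and it persists under small changes of the masses by Proposition \ref{hessian}.
\end{proof}

This is in contrast with the scalene equal-mass $ERE$ that \cite{FP} found on a meridian. For the regular polygon with $m_i=m$, studied in \cite{YZ}, the matrix $K$ is circulant with positive off-diagonal entries. Its largest eigenvalue belongs to the constant vector, and so
\[
\omega_*^2=m\sum_{j=1}^{n-1}\frac{1-\cos(2\pi j/n)}{|\sin(2\pi j/n)|^3}.
\]
For $n=3$ this is $8m/\sqrt3$. It agrees with the limit of the value $\omega^2=3m/\sin^3\sigma$, given by \cite{FP} for the equilateral $LRE$, as $\sigma\to2\pi/3$.

\section{Conclusions and final remarks}\label{conclusions}
At fixed angular velocity, the collinear case of the finiteness problem on $\mathbb{S}^2$ has an affirmative answer, for any number of bodies and with no exceptional masses. On the equator we have determined the shapes, the masses, the number of $RE$ and their stability for $|\omega|\ne\omega_*$. In particular, for every odd $n$ an open set of masses has stable rigid motions on the sphere, with no need of symmetry or of a dominant mass.

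The results on the equator all come from one count. In a triangulated network with $k$ interior vertices, the form $\widehat Q$ has only $k$ positive squares, and the interior vertices use all of them. What remains on the boundary is negative semidefinite. This one sign gives both the maximum of $V$ along the equator and the transversal instability at slow rotation.

Several questions remain open. We have not proved finiteness for the non-collinear $RE$ of $n$ bodies. On a meridian our bound is surely far from sharp, and we have not determined the stability. On the equator, stability at the single speed $|\omega|=\omega_*$ requires an analysis of higher order.

\end{document}
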